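\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Drell-Yan angular coefficients in the $k_T$-factorization approach: closed formulas and the sign of the Lam-Tung violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

The angular distribution of Drell-Yan leptons is studied analytically in the $k_T$-factorization approach at ${\cal O}(\alpha)$ and ${\cal O}(\alpha\alpha_s)$, with $\gamma^*$ and $Z$ exchange. We give compact gauge-invariant formulas for all angular coefficients, with both incoming partons off shell. For on-shell quarks we prove that $A_0\ge A_2$ at every dilepton mass, rapidity and transverse momentum, provided the gluon density is convex in $x$ and the quark density is collinear or convex in $k_T^2$. In the dipole approximation we prove that $0<A_0-A_2\le2\gamma$ up to an explicit power correction, where $\gamma$ bounds the effective gluon anomalous dimension. The constant 2 is optimal. For reggeized quarks we give sufficient conditions for $A_0\ge A_2$ and show that narrow quark densities can reverse the sign.

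\vspace{0.8cm}
\noindent PACS number(s): 12.38.-t, 12.38.Bx, 13.85.Qk

\section{Introduction}

The LHC has turned the angular distribution of Drell-Yan leptons into a precision test of QCD. This distribution is described by eight coefficients $A_0,\dots,A_7$, usually defined in the Collins-Soper frame\cite{CS}. The difference $A_0-A_2$ is of special interest, because it vanishes in collinear QCD through ${\cal O}(\alpha_s)$. This is the Lam-Tung relation\cite{LT}. The CDF measurement\cite{CDF} was compatible with it, but the LHC data\cite{ATLAS,CMS} show a positive violation. It reaches about $0.15$ at a dilepton transverse momentum $q_T\simeq80$~GeV.

In collinear factorization the coefficients are known at ${\cal O}(\alpha_s^2)$\cite{NLO} and ${\cal O}(\alpha_s^3)$\cite{NNLO}. At small $q_T$ they have also been studied in TMD factorization with power corrections\cite{TMD}. The usual explanation of the sign is the geometric picture of Peng, Chang, McClellan and Teryaev\cite{Peng}. If in each event the leptons follow a $1+\cos^2\theta$ law about some axis, then $A_0\ge A_2$. As we shall see, this premise fails when an incoming parton is off shell.

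Off-shell partons are the starting point of the $k_T$-factorization approach\cite{CCH}. Lipatov, Malyshev and Zotov\cite{LMZ} applied it to the annihilation and QCD Compton subprocesses, neglecting the quark virtualities. They extracted $A_0$, $A_2$, $A_3$ and $A_4$ from fits to events generated with the Kimber-Martin-Ryskin (KMR) densities\cite{KMR}. Later the annihilation subprocess was treated in a gauge-invariant way with reggeized quarks\cite{NNS,BLZ,NS}. For the Compton subprocess with a collinear quark, the structure functions are known in the dipole and color glass condensate (CGC) formulations\cite{BHQ,GJ,SS,BGS}, as is their twist expansion\cite{MSS1}. The work closest to ours is that of Motyka, Sadzikowski and Stebel\cite{MSS2} and of Ferdyan\cite{F}. They added the $g^*g^*$ channel, computed $A_0-A_2$ for several gluon densities, and found that the data favor a hard tail in $k_T$. To our knowledge, the sign and size of the violation have so far been obtained in this approach only for particular densities.

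In this note we obtain results that hold for whole classes of densities. We first reduce the Compton amplitude with two off-shell partons to two complex numbers, which determine all the coefficients. We then prove that $A_0\ge A_2$ for both subprocesses with on-shell quarks, under convexity conditions on the densities. In the dipole approximation we bound $A_0-A_2$ by the scaling violation of the gluon density. This shows that a large violation in the Compton channel requires a hard tail. Finally we examine what changes when the quarks are reggeized. All results concern tree-level amplitudes, and $k_T$-factorization is assumed, as in\cite{LMZ}.

Section~2 contains the kinematics, amplitudes and cross sections. The inequalities are derived in Section~3, and Section~4 summarizes them.

\section{Theoretical framework}

We consider the subprocesses
\begin{gather}
q+\bar q\to\gamma^*/Z\to l^++l^-, \label{s1}\\
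q+g^*\to\gamma^*/Z+q\to l^++l^-+q. \label{s2}
\end{gather}
The coefficients of a sum of contributions are averages weighted with the cross sections. Hence it is enough to prove an inequality for each subprocess and flavor separately.

We begin with the kinematics. A 4-vector is written as $V=(V^+,V^-,v)$, where $v=v_x+iv_y$ and $V^2=V^+V^--|v|^2$. A bar on a number denotes complex conjugation, and $v\cdot v'=\re(\bar vv')$. The hadron momenta $P_1$ and $P_2$ have only a plus and a minus component, respectively, and $s=2P_1\cdot P_2$. The lepton pair has mass $M>0$, rapidity $y$ and transverse momentum $q_T>0$ along the $x$ axis.

We boost to the frame where the pair has zero rapidity and measure momenta in units of $M_T=(M^2+q_T^2)^{1/2}$. With $q=q_T/M_T$ we then have $M^2+q^2=1$. The momenta of the pair, the final quark and the incoming partons are
\begin{equation}
Q=(1,1,q),\quad P_3=(\rho,r,p),\quad K_1=(1+\rho,0,k_1),\quad K_2=(0,1+r,k_2),
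\end{equation}
where $\rho r=|p|^2$ and $k_1+k_2=q+p$. For annihilation $P_3=0$. The momentum fractions are
\begin{equation}
x_1\sqrt s=(1+\rho)e^y,\qquad x_2\sqrt s=(1+r)e^{-y}.
\end{equation}
For the Compton subprocess we put $w=k_1-q$ and
\begin{equation}
\begin{split}
\hat s&=(K_1+K_2)^2=(1+\rho)(1+r)-|p+q|^2=M^2+\rho+r-2qp_x,\\
T&=-(K_1-Q)^2=\rho+|w|^2.
\end{split}\label{sT}
\end{equation}
The boson polarization vectors along the Collins-Soper axes are
\begin{equation}
E_x=(q,q,1)/M,\qquad E_y=(0,0,i),\qquad E_z=(1,-1,0). \label{pol}
\end{equation}

Off-shell quarks are described by the reggeized quark vertices\cite{RQ}. Without the electroweak coupling, the annihilation amplitude is\cite{NNS,BLZ}
\begin{equation}
{\cal M}_1=\bar v(x_2P_2)\left[\hat E-\hat K_1\frac{E\cdot P_1}{Q\cdot P_1}-\hat K_2\frac{E\cdot P_2}{Q\cdot P_2}\right]u(x_1P_1). \label{M1}
\end{equation}
The Compton amplitude consists of the two ordinary graphs and of induced graphs, in which the boson or the gluon couples to a Wilson line along $P_1$. There is no three-gluon vertex, and the sum obeys an abelian Ward identity for each of the two vector particles. We may therefore replace $E$ and the gluon polarization $-x_2P_2/|k_2|$ by
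\begin{equation}
E_\gamma=E-Q\,\frac{E\cdot P_1}{Q\cdot P_1}\equiv(E_\gamma^+,0,\epsilon),\qquad E_g=(0,0,k_2/|k_2|).
\end{equation}
Both vectors are orthogonal to $P_1$, so the induced graphs vanish and
\begin{equation}
{\cal M}_2=g_st^a\,\bar u(P_3)\left[\frac{\hat E_\gamma(\hat K_1+\hat K_2)\hat E_g}{\hat s}-\frac{\hat E_g(\hat K_1-\hat Q)\hat E_\gamma}{T}\right]u(x_1P_1). \label{M2}
\end{equation}

For a fixed quark chirality, $\hat V$ in a propagator and in a vertex becomes, respectively,
\begin{equation}
\begin{pmatrix}V^+&\bar v\\ v&V^-\end{pmatrix},\qquad
\begin{pmatrix}V^-&-\bar v\\ -v&V^+\end{pmatrix}.
\end{equation}
The spinors are $u(x_1P_1)=\sqrt{1+\rho}\,(1,0)^{\rm T}$, $\bar v(x_2P_2)=(0,1)$ and $\bar u(P_3)=(\rho,\bar p)/\sqrt\rho$. The other chirality gives the complex conjugate amplitudes. We collect the amplitudes for the three polarizations (\ref{pol}) in a vector $\mathbf J$. Up to a sign, (\ref{M1}) gives
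\begin{equation}
\mathbf J_1=(M,\ i,\ k_1-k_2), \label{J1}
\end{equation}
which is the amplitude behind the structure functions of\cite{NNS}.

Apart from the factor $g_st^a\sqrt{(1+\rho)/\rho}\,/|k_2|$, the two terms of (\ref{M2}) are
\begin{equation}
\frac{k_2}{\hat s}\left[(1+r)(\rho\bar\epsilon-\bar pE_\gamma^+)+\bar p(\bar p+q)\epsilon\right]
+\frac{\epsilon}{T}\left(\rho\bar k_2-\bar p\bar wk_2\right).
\end{equation}
The vectors (\ref{pol}) have $(E_\gamma^+,\epsilon)=(0,M)$, $(0,i)$ and $(2,q)$. Taking out a further factor $1+r$, we find
\begin{equation}
\mathbf J_2=\left(M(a+b),\ \ i(b-a),\ \ q(a+b)-2\bar pa/\rho\right), \label{J2}
\end{equation}
\begin{equation}
a=\frac{\rho k_2}{\hat s},\qquad
b=\frac1{1+r}\left[\frac{\bar p(\bar p+q)k_2}{\hat s}+\frac{\rho\bar k_2-\bar p\bar wk_2}{T}\right]. \label{ab}
\end{equation}

Let $h,h'=\pm1$ be the quark and lepton chiralities, and let $g^q_h$, $g^l_{h'}$ be their $Z$ couplings in units of $e$. Photon and $Z$ exchange, including their interference, enter through
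\begin{equation}
\begin{gathered}
C_{hh'}=-e_q+\frac{g^q_hg^l_{h'}M^2}{M^2-m_Z^2+im_Z\Gamma_Z},\\
\sigma_q=\frac{\pi\alpha^2}{6N_cM^2}\sum|C_{hh'}|^2,\qquad
\eta=\frac{\sum hh'|C_{hh'}|^2}{\sum|C_{hh'}|^2}.
\end{gathered}
\end{equation}
We normalize the unintegrated densities so that $G_i(x)=\int dk^2f_i(x,k^2)$ is the momentum density, and use the flux factor $2x_1x_2s$. The cross sections $\sigma'=d\sigma/dM^2dy\,dq_T^2$ are then
\begin{align}
\sigma_1'&=\sigma_q\int\frac{d^2k_1}{\pi}\,f_q(x_1,|k_1|^2)f_{\bar q}(x_2,|k_2|^2)\,|\mathbf J_1|^2, \label{x1}\\
\sigma_2'&=\sigma_q\frac{\alpha_s}{4\pi}\int\frac{d\rho}{\rho^2(1+\rho)}\frac{d^2k_1}{\pi}\frac{d^2k_2}{\pi}\,
f_q(x_1,|k_1|^2)f_g(x_2,|k_2|^2)\,\frac{|\mathbf J_2|^2}{|k_2|^2}. \label{x2}
\end{align}
In (\ref{x2}) the factor $(1+r)^2$ from the amplitude has cancelled against the flux and the measure $dx_2/x_2$.

Let $\mathbf n(\theta,\phi)$ be the direction of $l^-$ in the pair rest frame. Contraction with the lepton current gives a distribution proportional to $|\mathbf J|^2-|\mathbf J\cdot\mathbf n|^2+\eta\,\mathbf n\cdot\im(\bar{\mathbf J}\times\mathbf J)$. The terms odd in $\phi$ cancel under the reflection $k_i\to\bar k_i$, so $A_5=A_6=A_7=0$ and
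\begin{equation}
\begin{split}
\frac{d\sigma}{d\Omega}\sim{}&1+\cos^2\theta+\frac{A_0}2(1-3\cos^2\theta)+A_1\sin2\theta\cos\phi\\
&+\frac{A_2}2\sin^2\theta\cos2\phi+A_3\sin\theta\cos\phi+A_4\cos\theta.
\end{split}
\end{equation}
The products $A_0\sigma',\dots,A_4\sigma'$ follow from (\ref{x1}) and (\ref{x2}) on replacing $|\mathbf J|^2$ by, respectively,
\begin{equation}
2|J_z|^2,\quad-2\re(\bar J_xJ_z),\quad2|J_y|^2-2|J_x|^2,\quad4\eta\im(\bar J_yJ_z),\quad4\eta\im(\bar J_xJ_y). \label{Ai}
\end{equation}
An antiquark from the first hadron reverses the sign of $\eta$. Interchanging the hadrons reverses the signs of $A_1$ and $A_4$.

Thus $(A_0-A_2)\sigma'$ is obtained by replacing $|\mathbf J|^2$ by $2\Lambda$, where $\Lambda=|\mathbf J|^2-2|J_y|^2$. From (\ref{J1}) and (\ref{J2}),
\begin{equation}
\Lambda_1=-4\,k_1\cdot k_2,\qquad
\Lambda_2=\frac4\rho\left\{\re\left[(\rho-q\bar p)a\bar b\right]+|a|^2(r-qp_x)\right\}. \label{Lam}
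\end{equation}
We insert (\ref{ab}) and use the identities
\begin{equation}
\begin{gathered}
(\rho-q\bar p)p=\rho(p-qr),\\
\re[(p-qr)(p+q)]+(1+r)(r-qp_x)=r\hat s-2p_y^2.
\end{gathered}
\end{equation}
With $\varphi=\arg k_2$, the Lam-Tung violation for two off-shell partons is
\begin{equation}
\Lambda_2=\frac{4\rho|k_2|^2}{(1+r)\hat s}\left\{r-\frac{2p_y^2}{\hat s}
+\frac1T\re\left[(\rho-q\bar p)e^{2i\varphi}-(p-qr)w\right]\right\}. \label{master}
\end{equation}

It remains to specify the densities. We assume that they are non-negative, do not depend on the azimuth and vanish for $x>1$. We also assume that the cross sections are finite and non-zero. The scales are fixed by the lepton pair, for example $\mu=M$.

Our main condition will be that $f_g(x,k^2)$ is convex in $x$ for $x>0$. It holds for $x^{-\lambda}(1-x)^n$, with $\lambda\ge0$ and $n\ge1$, times any function of $k^2$. This includes the Weizs\"acker-Williams model of\cite{MSS2,F}. The KMR gluon density used in\cite{LMZ} is an $x$-independent factor times
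\begin{equation}
\int_0^\Delta dz\,P_{gg}(z)\,\frac xz\,g\!\left(\frac xz,k^2\right)
+C_F\int_x^1dx'\,q_S(x',k^2)\left[1+\left(1-\frac x{x'}\right)^2\right],
\end{equation}
where $q_S$ is the quark singlet density and $\Delta$ does not depend on $x$. The first term is convex if $xg(x,k^2)$ is. The second term has second derivative $C_F[-\partial_xq_S+2\int_x^1dx'\,q_S/x'^2]$. So the condition holds whenever the input $xg$ is convex and the input $q_S$ is non-increasing.

\section{Analytic results}

We use two elementary tools. Let $\langle\dots\rangle$ denote an azimuthal average, and let $D=\xi+c^2/\xi-2c\cos\varphi$ with $\xi>|c|$. Then
\begin{equation}
\begin{gathered}
\Big\langle\frac1D\Big\rangle=\frac{\xi}{\xi^2-c^2},\qquad
\Big\langle\frac{\cos\varphi}D\Big\rangle=\frac{c}{\xi^2-c^2},\\
\Big\langle\frac{2\sin^2\varphi}D\Big\rangle=\frac1\xi,\qquad
\Big\langle\frac{2\sin^2\varphi}{D^2}\Big\rangle=\frac1{\xi^2-c^2}.
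\end{gathered}\label{av}
\end{equation}
The first three follow from the Fourier series of the Poisson kernel. The last follows from the second by partial integration.

The second tool is a special case of the cut criterion\cite{KN}. Let $\nu(\varphi)>0$, and let $\Pi$ be a quadratic polynomial in $\cos\varphi$ with positive leading coefficient. For every $f$ convex in $\cos\varphi$,
\begin{equation}
\langle\nu\Pi\rangle=\langle\nu\Pi\cos\varphi\rangle=0\quad\Longrightarrow\quad\langle\nu\Pi f\rangle\ge0. \label{cut}
\end{equation}
Indeed, $\Pi$ is orthogonal to all linear functions, so it has two simple zeros in $(-1,1)$. Let $\ell$ be the linear function equal to $f$ at these zeros. By convexity $\Pi(f-\ell)\ge0$, while $\langle\nu\Pi\ell\rangle=0$.

We first take the Compton subprocess with a collinear quark, $k_1=0$, and write $k=|k_2|$. Here $w=-q$ and $\hat s+k^2=(1+\rho)(1+r)$. The real part in (\ref{master}) equals $T\cos2\varphi-q^2(1+r)$, and $b=(1+\rho)\bar p/\hat s+\rho q/T$. Using $|\mathbf J_2|^2=\Lambda_2+2|b-a|^2$, we obtain
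\begin{equation}
\begin{split}
\Lambda_2&=\frac{4\rho^2k^2}{T\hat s}-\frac{8\rho(1+\rho)k^2\sin^2\varphi}{\hat s^2},\\
|\mathbf J_2|^2&=\frac{4\rho^2k^2}{T\hat s}+2\left|\frac{k_2-(1+\rho)q}{\hat s}+\frac{\rho q}T\right|^2.
\end{split}
\end{equation}
Up to a common factor, these agree with the combinations $I_L-2I_{\Delta\Delta}$ and $2I_T+I_L$ of the massless impact factors in\cite{SS}. We introduce $z=1/(1+\rho)$ and
\begin{equation}
\begin{gathered}
\tau=\frac{z^2k^2}{q^2+(1-z)M^2},\qquad\omega=\frac{q^2}{q^2+(1-z)M^2}<1,\\
d=1+\tau-2\sqrt{\omega\tau}\cos\varphi.
\end{gathered}
\end{equation}
Then $\rho\hat s=(1+\rho)Td$ and $x_2=x_0(d+\rho\tau)$, where $x_0$ is the value of $x_2$ at $k=0$. Equation (\ref{x2}) becomes
\begin{align}
(A_0-A_2)\sigma_2'&=2\int d\Gamma\,\Big\langle f_g(x_2,k^2)\Big[\frac1d-\frac{2\sin^2\varphi}{d^2}\Big]\Big\rangle, \label{num}\\
\sigma_2'&=\int d\Gamma\,\Big\langle f_g(x_2,k^2)\Big[\frac1d+\frac{z^2}{2(1-z)}\,I\Big]\Big\rangle, \label{den}
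\end{align}
where
\begin{gather}
d\Gamma=\sigma_q\frac{\alpha_s}\pi\,\frac{z(1-z)G_q(x_1)}{[q^2+(1-z)M^2]^2}\,dz\,dk^2,\\
I=\frac1\tau\left|\frac{\sqrt\tau e^{i\varphi}-\sqrt\omega}{d}+\sqrt\omega\right|^2
=\frac1d-\frac{(1-\omega)(d-1)^2}{\tau d^2}.
\end{gather}
The two forms of $I$ show that $0\le I\le1/d$.

The bracket in (\ref{num}) is negative at $\varphi=\pi/2$ whenever $\tau<1$. The event-by-event argument of\cite{Peng} therefore does not apply. Nevertheless the average has a definite sign. Define
\begin{equation}
R=\sqrt{(1+\tau)^2-4\omega\tau},\qquad m=\frac2{1+\tau+R}.
\end{equation}
For $\tau>0$ we have $|1-\tau|<R\le1+\tau$, so that $m<1$ and $m\le1/R$.

\medskip
\noindent{\bf (A)} {\it Let the quark be collinear and let $f_g$ be convex in $x$, with any dependence on $k^2$. Then the Compton contribution from each $z$ and each $k>0$ satisfies}
\begin{equation}
A_0-A_2\ \ge\ \frac{4(1-z)}{1+(1-z)^2}\,(1-m)\ >\ 0. \label{A}
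\end{equation}

To prove this, we apply (\ref{av}) with $c^2=\omega\tau$ and $\xi=1/m$:
\begin{equation}
\langle1/d\rangle=1/R,\qquad\langle2\sin^2\varphi/d\rangle=m,\qquad\langle2\sin^2\varphi/d^2\rangle=m/R. \label{avd}
\end{equation}
We split the bracket in (\ref{num}) as
\begin{equation}
\frac1d-\frac{2\sin^2\varphi}{d^2}=\frac{1-m}d+\frac{\Pi}{d^2},\qquad\Pi=md-2\sin^2\varphi.
\end{equation}
By (\ref{avd}), $\langle\Pi/d^2\rangle=\langle\Pi/d\rangle=0$. Both $d$ and $x_2$ are linear in $\cos\varphi$, so (\ref{cut}) with $\nu=1/d^2$ gives $\langle f_g\Pi/d^2\rangle\ge0$. Hence the average in (\ref{num}) is at least $(1-m)\langle f_g/d\rangle$. Since $I\le1/d$, the average in (\ref{den}) is at most $\langle f_g/d\rangle[1+(1-z)^2]/[2(1-z)]$. Dividing gives (\ref{A}).

Convexity cannot be dropped. The bracket in (\ref{num}) equals $(d-1+\cos2\varphi)/d^2$. For smooth $f_g$, regard $F=f_g/d^2$ as a function of $d$. To first order in $\tau$ the average is
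\begin{equation}
\tau\left[F+2\omega F'+\frac\omega2F''\right]_{d=1}
=\tau\left[(1-\omega)f_g+\frac\omega2\,x^2\partial_x^2f_g\right]_{x=x_0}.
\end{equation}
Take any smooth $x$ profile with negative second derivative at $x_0$, and multiply it by a narrow profile in $k$. If the quark density selects this $x_0$, then $A_0<A_2$ for small enough $M/q_T$.

Next we give the quarks transverse momentum but keep them on shell, in the spirit of\cite{LMZ}. Precisely, we take $K_1=(1+\rho,|k_1|^2/(1+\rho),k_1)$ and average the quark-hadron cross section with the weight $f_q\,d^2k_1/\pi$. That cross section is the Lorentz transform of the one for $k_1=0$. In particular, $x_2=K_1\cdot K_2/K_1\cdot P_2$.

\medskip
\noindent{\bf (B)} {\it Let the quarks be on shell, let $f_q$ be convex in $k^2$ and let $f_g$ be convex in $x$. Then the sum of subprocesses (\ref{s1}) and (\ref{s2}) has $A_0\ge A_2$ at all $M$, $y$ and $q_T$.}
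\medskip

The condition on $f_q$ holds for Gaussians, for $(k^2+\lambda)^{-\beta}$ with $\lambda,\beta>0$, and for their positive mixtures. No transverse momentum is assumed to be small.

Let $W$ be the real symmetric polarization tensor of the boson, so that $\Lambda=\tr W-2W_{yy}$. For annihilation of on-shell quarks along a unit vector $\mathbf l$ one has $W_{ij}\propto\delta_{ij}-l_il_j$. Thus $\Lambda\propto2l_y^2\ge0$, which is the argument of\cite{Peng}.

For the Compton subprocess we use the Lorentz transformation that keeps $P_2$ and all plus components fixed and sends $v\to v-zV^+k_1$. It makes the quark collinear and changes the transverse momentum of the pair to $q'=q-zk_1=|q'|e^{i\psi}$. Let $W'$ be the tensor in the new frame, integrated over $k_2$.

The vectors orthogonal to both $Q$ and $P_2$ form a plane, and the transformation does not change their transverse parts. This plane contains $E_y$. It has an orthonormal basis $E_\perp$, $E_\parallel$, with transverse parts perpendicular and parallel to $q'$, and $E_y=\cos\psi\,E_\perp+\sin\psi\,E_\parallel$. Reflection symmetry gives $W'_{\perp\parallel}=0$. Therefore
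\begin{equation}
\begin{split}
\tr W-2W_{yy}={}&(1-\cos2\psi)\left(\tr W'-W'_{\perp\perp}-W'_{\parallel\parallel}\right)\\
&+\cos2\psi\left(\tr W'-2W'_{\perp\perp}\right).
\end{split}\label{rot}
\end{equation}
The first combination of $W'$ is the remaining diagonal element of a positive semidefinite matrix. The second is non-negative by (A). Neither depends on $\psi$.

Now $d^2k_1=d^2q'/z^2$, and $z^2|k_1|^2=q^2+|q'|^2-2q|q'|\cos\psi$. At fixed $z$ and $|q'|$ the weight $f_q$ is thus convex in $\cos\psi$. Equation (\ref{cut}) with $\nu=1$ and $\Pi=\cos2\psi$ gives $\langle f_q\cos2\psi\rangle\ge0$. Both terms of (\ref{rot}) have non-negative weighted averages, which proves (B).

We turn to the size of the violation. In the dipole approximation the quark is collinear and $x_2$ is replaced by a value independent of $k_2$; in\cite{MSS2} this value is $x_0$. We put $G(k^2)=\int_0^{k^2}dk'^2f_g(x_2,k'^2)$, at fixed $x_2$ and $\mu$.

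\medskip
\noindent{\bf (C)} {\it In the dipole approximation the Compton subprocess has $A_0>A_2$ for every $f_g$ that is not concentrated at $k=0$. Suppose also that, for some $k_0\le q_T$, one has $\partial\ln G/\partial\ln k^2\le\gamma$ for all $k>k_0$ and all contributing $x_2$. Then, in ordinary units,}
\begin{equation}
0<A_0-A_2\le2\gamma+\frac{M^2k_0^2}{q_T^2\,(M^2+q_T^2)}. \label{C}
\end{equation}
{\it The coefficient of $\gamma$ cannot be lowered.}
\medskip

By (\ref{avd}), the average in (\ref{num}) is now $f_g(1-m)/R$, which gives the lower bound. The average in (\ref{den}) is at least $f_g/R$. The function $m(\tau)$ solves $\omega\tau m^2-(1+\tau)m+1=0$, and differentiation gives $(1-m)/R=-\tau\,dm/d\tau$. Hence
\begin{equation}
\int dk^2f_g\,\frac{1-m}R=\int_0^\infty d\tau\left(-\frac{dm}{d\tau}\right)\frac{\partial G}{\partial\ln k^2}. \label{sv}
\end{equation}
Since $m$ falls from 1 to 0, the right side is an exact weighted mean of the scaling violation of $G$. Its part with $k>k_0$ is at most
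\begin{equation}
\gamma\int_0^\infty d\tau\left(-\frac{dm}{d\tau}\right)G=\gamma\int dk^2f_g\,m\le\gamma\int dk^2\,\frac{f_g}R. \label{hi}
\end{equation}
For $k\le k_0\le q$ we have $\omega\tau=k^2q^2/T^2<1$, with $T=\rho+q^2$. The quadratic equation for $m$ then gives
\begin{equation}
1-m=\frac{(1-\omega)\tau m}{1-\omega\tau m}\le\frac{(1-\omega)\tau}{1-\omega\tau}
=\frac{\rho M^2k^2}{(1+\rho)(T^2-k^2q^2)}\le\frac{M^2k_0^2}{2q^2},
\end{equation}
because $T^2-k^2q^2\ge2\rho q^2$. Adding the two parts and integrating over $z$ proves (\ref{C}).

To see that the constant is optimal, take $f_g\propto(k^2)^{\gamma-1}$ with $0<\gamma<1$ and $k_0=0$. Let the quark density be concentrated at $z\to0$, and let $q_T/M\to0$. The term with $I$ in (\ref{den}) disappears. Also $\omega\to0$ and $mR\to1$, so (\ref{hi}) becomes an equality and $A_0-A_2\to2\gamma$.

The leading-order CGC cross section\cite{GJ} has the same form. There $f_g/k^2$ is proportional to the mean squared modulus of a Fourier-transformed Wilson line, and so is non-negative. At fixed $x_2$, statement (C) thus holds to all orders in multiple scattering.

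As an illustration, take $M=m_Z$ and $q_T=80$~GeV. The last term of (\ref{C}) is then about $0.009\,(k_0/10~{\rm GeV})^2$. In this channel and approximation, no density that vanishes above $k=40$~GeV can give $A_0-A_2=0.15$. That value also requires a logarithmic slope of $G$ above $0.07$ somewhere beyond $k=10$~GeV. The data include other channels, so these numbers are not direct constraints from them.

Finally we consider reggeized quarks. Here the sign depends on how fast the quark density falls with $k^2$.

\medskip
\noindent{\bf (D)} {\it Annihilation of reggeized quarks has $A_0\ge A_2$ if, for at least one of the two partons, $k^2f(x,k^2)$ is non-decreasing for $k<2q_T$.}
\medskip

Let this parton be the second one. For $|k_1|\ge q$ we have $-k_1\cdot k_2=|k_1|^2-q\cdot k_1\ge0$. At fixed $|k_1|<q$, the vector $k_2$ runs over a circle centered at $q$, with outward normal $-k_1/|k_1|$. The divergence theorem gives
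\begin{equation}
\langle-k_1\cdot k_2\,f_{\bar q}\rangle=\frac1\pi\int_{|\kappa-q|<|k_1|}d^2\kappa\,
\frac{\partial\left[|\kappa|^2f_{\bar q}(x_2,|\kappa|^2)\right]}{\partial|\kappa|^2}\ge0,
\end{equation}
since the disc lies in $0<|\kappa|<2q$. With (\ref{Lam}) this proves (D).

\medskip
\noindent{\bf (E)} {\it Consider the Compton subprocess with a reggeized quark and a collinear gluon. If $f_q$ is a positive mixture of the functions $1/(k^2+\lambda)$, $\lambda>0$, then $A_0>A_2$ at each $x_1$ and $x_2$. If instead $f_q$ is narrow in $k$ and is smooth and non-increasing in $x$, then $A_0<A_2$ for $q_T>M$, to first order in the mean square of $k_1$.}
\medskip

The first class allows any dependence on $x$ and contains $(k^2+\lambda)^{-\beta}$ with $0<\beta\le1$. We let $k_2\to0$ in (\ref{master}) and average over $\varphi$. Then $w=p$ and $T=\rho(1+r)$. With $\chi=\arg p$, and with $r$ in place of $\rho$ as integration variable,
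\begin{gather}
(A_0-A_2)\sigma_2'=\sigma_q\frac{2\alpha_s}\pi\int\frac{dr\,G_g(x_2)}{(1+r)^2}\int\frac{d^2k_1}\pi\,\frac{f_q(x_1,|k_1|^2)}{1+\rho}\,H, \label{qH}\\
H=\frac{k_1\cdot p/\rho+2\sin^2\chi}{\hat s}-\frac{2\rho(1+r)\sin^2\chi}{\hat s^2}.
\end{gather}

At fixed $x_1$ and $x_2$ only $\chi$ varies. We put $c=q|p|$, so that $c^2=q^2\rho r$ and $k_1\cdot p=\rho r+c\cos\chi$. We also write
\begin{equation}
\hat s=\xi+c^2/\xi-2c\cos\chi,\qquad N=|k_1|^2+\lambda=\zeta+c^2/\zeta+2c\cos\chi.
\end{equation}
Here $\xi$ is the larger root of $t^2-(M^2+\rho+r)t+c^2$. This polynomial equals $-M^2\rho(1+r)$ at $t=\rho$, so $\xi>\rho$. Similarly, $\zeta$ is the larger root of $t^2-(|p|^2+q^2+\lambda)t+c^2$. This equals $-\lambda q^2$ at $t=q^2$, so $\zeta>q^2$.

The sum $\Sigma=\hat s+N=(\xi+\zeta)(\xi\zeta+c^2)/(\xi\zeta)$ does not depend on $\chi$. Using $\Sigma/(N\hat s)=1/N+1/\hat s$ and (\ref{av}), we find $\Sigma\langle H/N\rangle=B_1+B_2$, where
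\begin{align}
B_1&=\frac{r(\xi+q^2)-\rho(1+r)}{\xi^2-c^2}+\frac1\xi=\frac{(\xi-\rho)(1+r+rq^2/\xi)}{\xi^2-c^2}>0,\\
B_2&=\frac{r(\zeta-q^2)}{\zeta^2-c^2}+\frac1\zeta-\frac{\rho(1+r)}{\xi\zeta+c^2}\nonumber\\
&\ge\frac{r(\zeta-q^2)}{\zeta^2}+\frac1\zeta-\frac{1+r}{\zeta+rq^2}
=\frac{r^2q^2(\zeta-q^2)}{\zeta^2(\zeta+rq^2)}>0.
\end{align}
The first part of (E) follows by linearity in $f_q$.

For the second part we fix $r$ and expand in $k_1$, with $\rho=|k_1-q|^2/r$. To order $|k_1|^2$ we may set $\hat s=(1+\rho)(1+r)$. To the same order, averaging over the direction of $k_1$ gives $\langle2\sin^2\chi\rangle=|k_1|^2/q^2$ and $\langle F(\rho)\,k_1\cdot p/\rho\rangle=|k_1|^2F'(\rho)$ for any smooth $F$. Therefore
\begin{equation}
\Big\langle\frac{f_qH}{1+\rho}\Big\rangle\simeq\frac{|k_1|^2}{(1+r)(1+\rho)^3}
\left[\frac{M^2}{q^2}-1+x_1\frac{\partial}{\partial x_1}\right]f_q,\qquad\rho=\frac{q^2}r.
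\end{equation}
This is negative for $q>M$, which completes the proof. A narrow Gaussian also satisfies the condition in (B). At $q_T>M$, the on-shell and reggeized prescriptions thus give opposite signs for the effect of intrinsic quark transverse momentum. The results are collected in Table~1.

\begin{table}[ht]
\begin{center}
\footnotesize
\begin{tabular}{|c|l|l|l|}
\hline
&Incoming partons&Condition&Result\\ \hline
A&collinear $q$, $g^*$&$f_g$ convex in $x$&$A_0>A_2$, bound (\ref{A})\\
B&on-shell $q$, $\bar q$ with $k_T$, $g^*$&as in A, and $f_q$ convex in $k^2$&$A_0\ge A_2$\\
C&as in A, dipole approximation&slope of $G$ at most $\gamma$&bound (\ref{C})\\
D&reggeized $q$, $\bar q$&$k^2f$ non-decreasing below $2q_T$&$A_0\ge A_2$\\
E&reggeized $q$, collinear $g$&mixture of $1/(k^2+\lambda)$&$A_0>A_2$\\
E&reggeized $q$, collinear $g$&narrow $f_q$, $\partial_xf_q\le0$, $q_T>M$&$A_0<A_2$\\ \hline
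\end{tabular}
\end{center}
\caption{The Lam-Tung violation for different treatments of the incoming partons.}
\end{table}

\section{Conclusions}

We have studied the Drell-Yan angular coefficients in the $k_T$-factorization approach without choosing particular parton densities. Equations (\ref{J1}) and (\ref{J2})--(\ref{Ai}) give all the coefficients for both subprocesses with two off-shell partons, including $\gamma^*$--$Z$ interference. For on-shell quarks, the sign of $A_0-A_2$ seen at the LHC follows from convexity of the densities, although individual configurations contribute with either sign. In the dipole approximation the violation measures the scaling violation of the gluon density and obeys the bound (\ref{C}). For reggeized quarks, slowly falling densities give the same sign, while narrow ones can reverse it.

We have no general sign theorem when a reggeized quark and an off-shell gluon both carry large transverse momentum, although (\ref{master}) is exact in that case. The $g^*g^*$ channel, loop corrections and transverse spin correlations of the quarks are not included. We have made no fit to data and do not claim to account for the measured size of the violation.

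\end{document}
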